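\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\fail}{\mathsf{FAIL}}

\title{Parameterized Approximation for Partial and Capacitated Covering\\ in Bounded VC-Dimension}
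\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Partial Set Cover} we are given a set system and a target $t$, and must cover at least $t$ points with as few sets as possible. Under \emph{hard capacities}, a set can be bought only once and serves only a prescribed number of its points. For set systems of bounded VC-dimension, the known approximation ratios for partial and for capacitated covering are logarithmic. Kundu, Saha, Saurabh and Upasana recently proved that, assuming the Exponential Time Hypothesis, no algorithm that is fixed parameter tractable (FPT) in the solution size $k$ approximates \textsc{Partial Set Cover} within $2^{o(d)}$, where $d$ is the VC-dimension. This leaves open whether any ratio depending on $d$ alone can be achieved.

We answer this question with a deterministic FPT algorithm of ratio $2^{d+2}+2$. Hence the best possible ratio is $2^{\Theta(d)}$. The same ratio holds under arbitrary hard capacities and with $q$ separate coverage targets. No capacity or target is violated, and $q$ affects only the running time. In terms of the dual VC-dimension $d^*$ the ratio is $2d^*+4$. For covering points in the plane by capacitated objects of constant complexity it is $8$. Along the way we extend the parameterized approximation scheme for \textsc{Maximum Coverage} in bounded VC-dimension to hard capacities.

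The algorithm builds on an idea of Lokshtanov, Sahu, Saurabh, Surianarayanan and Xue: either the optimum meets a short list of candidates, or two nearly independent substitutes make up for each other's errors.
\end{abstract}

\section{Introduction}

An instance of \textsc{Set Cover} consists of a set $P$ of points and a family $\cF$ of subsets of $P$, and asks for the fewest members of $\cF$ that cover $P$. A set $X\subseteq P$ is \emph{shattered} if each of its subsets has the form $X\cap R$ with $R\in\cF$. The \emph{VC-dimension} is the largest size of a shattered set. It is bounded for most set systems that come from geometry. We are interested in the following variants of the problem.

\smallskip\noindent{\bf Partial covering:} Only $t$ points need to be covered. This is \textsc{Partial Set Cover}.

\smallskip\noindent{\bf Several targets:} We are given groups $P_1,\dots,P_q\subseteq P$, and must cover at least $t_i$ points of $P_i$ for every $i$. This is known as \textsc{Partition Set Cover}.

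\smallskip\noindent{\bf Hard capacities:} A point counts as covered only if it is assigned to a chosen set containing it. At most $\capa(R)$ points can be assigned to $R$, and $R$ can be chosen only once.

\smallskip
Let $k$ be the size of an optimal solution. For bounded VC-dimension, Br\"onnimann and Goodrich~\cite{BG95} gave a polynomial time $O(\log k)$-approximation for \textsc{Set Cover}. Inamdar and Varadarajan~\cite{IV18} transferred such LP-based guarantees to \textsc{Partial Set Cover}. With $q$ targets, the polynomial time ratio grows by a term $O(\log q)$~\cite{CIQVZ22}. With hard capacities the greedy algorithm gives $O(\log|P|)$~\cite{Wol82,CN06}. For capacitated balls, Bandyapadhyay et al.~\cite{BBIV20} obtained constant ratios by allowing the balls to expand.

Parameterizing by $k$ does not lead to exact algorithms, since \textsc{Set Cover} is W[1]-hard in VC-dimension two~\cite{BKMN16}. It does help if one may lose coverage. Badanidiyuru, Kleinberg and Lee~\cite{BKL12} showed how to find, in FPT time, $k$ sets that cover a $1-\epsilon$ fraction of what the best $k$ sets cover. Meeting the target exactly, with a few more sets, has been achieved only under stronger assumptions. Jain et al.~\cite{JKP23} showed that $k+1$ sets suffice when the incidence graph excludes a biclique. Kundu et al.~\cite{KSSU26} extended this to bounded semi-ladder index.

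For bounded VC-dimension, Kundu et al.\ proved lower bounds instead. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no FPT algorithm has a ratio below $2$ in VC-dimension seven. Assuming the Exponential Time Hypothesis (ETH), none has ratio $2^{o(d)}$ in VC-dimension $d$. These results leave open whether \textsc{Partial Set Cover} has a constant factor FPT approximation for fixed $d$. We show that it does, in all three variants above.

\begin{theorem}\label{thm:cover}
There is a deterministic algorithm that takes a set system $(P,\cF)$ of VC-dimension at most $d$, groups $P_1,\dots,P_q$ with targets $t_1,\dots,t_q$, and an integer $k$, and runs in time $f(k,d,q)(|P|+|\cF|)^{O(1)}$. It either concludes correctly that no $k$ sets meet all targets, or outputs at most $(2^{d+2}+2)k$ sets that do. If the groups are disjoint, the same holds under hard capacities.
\end{theorem}

Together with~\cite{KSSU26}, Theorem~\ref{thm:cover} shows that under the ETH the best FPT ratio for \textsc{Partial Set Cover} in VC-dimension $d$ is $2^{\Theta(d)}$. Note that the ratio does not depend on $q$.

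The exponential comes from dualizing the set system, and the natural setting for the algorithm is the dual one. There we choose elements of a universe $U$ to serve the sets of a family $\cA$. We say that $(U,\cA)$ has \emph{growth $(c,d)$}, for positive integers $c$ and $d$, if every nonempty $X\subseteq U$ has at most $c|X|^d$ distinct traces $A\cap X$ with $A\in\cA$. By the Sauer--Shelah lemma, VC-dimension at most $d$ implies growth $(2^d,d)$. Section~\ref{sec:prelim} defines the dual problem formally. Throughout, $n=|U|$ and $m=|\cA|$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes an instance of \textsc{Capacitated Hitting Set with $q$ Targets} of growth $(c,d)$ and runs in time $f(k,c,d,q)(n+m)^{O(1)}$. It either concludes correctly that there is no solution of size at most $k$, or outputs a solution of size at most $(2d+4)k$.

If the elements have nonnegative weights, then in time $f(k,c,d,q,\epsilon)$ times a polynomial we can also ensure that the output weighs at most $2d+4+\epsilon$ times as much as any solution of size at most $k$.
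\end{theorem}

Any $s$ semialgebraic sets of constant complexity in $\mathbb{R}^h$ induce $O(s^h)$ membership patterns on the points of $\mathbb{R}^h$~\cite{PR93}. So Theorem~\ref{thm:main} has the following consequence, in which the objects are not expanded.

\begin{corollary}
For fixed $h$, covering points in $\mathbb{R}^h$ by given semialgebraic objects of constant complexity, with hard capacities and targets for $q$ disjoint groups, has a $(2h+4)$-approximation that is FPT in $k+q$.
\end{corollary}

One of our subroutines extends the scheme of~\cite{BKL12} to hard capacities.

\begin{theorem}\label{thm:epas}
Given $(U,\cA,\capa)$ of growth $(c,d)$, one can find in time $f(k,c,d,\epsilon)(n+m)^{O(1)}$ at most $k$ elements that serve at least $1-\epsilon$ times as many sets as any $k$ elements do.
\end{theorem}

Our starting point is the algorithm of Lokshtanov et al.~\cite{LSSSX25} for \textsc{Capacitated $d$-Hitting Set}, in which every set has at most $d$ elements. They classify the sets by their trace on a partial solution and estimate how many sets of each class every remaining optimal element serves. Either an optimal element lies in a short candidate list, and they branch on it, or they find substitutes with nearly disjoint coverage. In the second case, two substitutes in place of one pay for the error of the estimates.

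The bound on the set size is what makes their substitutes nearly disjoint. Without it, all good substitutes may serve almost the same sets and fall short by the same small amount. We therefore apply their dichotomy to whole solutions, and search for the scale at which it succeeds. For sets of bounded size their ratio of $4/3$ is better than ours.

\medskip\noindent{\bf Related Work.}
Without structural assumptions, \textsc{Set Cover} has no FPT approximation with any ratio $g(k)$ unless $\mathsf{FPT}=\mathsf{W[1]}$~\cite{KLM19}. Lin and Zheng~\cite{LZ26} prove further lower bounds, including some under restrictions on the VC-dimension. Faster versions of the scheme of~\cite{BKL12} appear in~\cite{BCM26,KSSU26}. Kar, Saha and Sahu~\cite{KSS26} study the problem of minimizing the number of uncovered points with $k$ sets.

Two of our tools are adapted from learning theory. The reweighting in Section~\ref{sec:reserve} is boosting with logistic weights~\cite{CSS02}. The counting argument after it is a version, for capacities, of the double sampling proof of the $\epsilon$-net theorem~\cite{HW87}.

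\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and proves two simple lemmas. Section~\ref{sec:overview} explains the algorithm informally. Section~\ref{sec:algo} proves Theorem~\ref{thm:cover} and the unweighted part of Theorem~\ref{thm:main}, using one subroutine that is supplied in Section~\ref{sec:scheme}. That section also proves Theorem~\ref{thm:epas}. Section~\ref{sec:weights} handles weights, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

The family $\cA$ is a multifamily, and all its members are listed explicitly. For $\cB\subseteq\cA$ and $x\in U$, let $\cB[x]$ be the family of sets in $\cB$ that contain $x$. We extend numerical functions to sets by summation. The \emph{classes of $\cB$ with respect to $W\subseteq U$} are the maximal subfamilies of $\cB$ whose members have the same trace on $W$.

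A set $S\subseteq U$ \emph{serves} $\cY\subseteq\cA$ if each $A\in\cY$ can be assigned to an element of $A\cap S$ so that each $x\in S$ receives at most $\capa(x)$ sets. We then call $(S,\cY)$ a \emph{service pair}. An assignment can be found by bipartite matching. If $(S,\cY)$ and $(S',\cY')$ are service pairs and $S\cap S'=\emptyset$, then $S\cup S'$ serves $\cY\cup\cY'$.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Capacitated Hitting Set with $q$ Targets}\hfill\textbf{Parameter:} $k+q$\\[2pt]
\textbf{Input:} A universe $U$, capacities $\capa:U\to\mathbb{N}$, a multifamily $\cA=\cA_1\uplus\dots\uplus\cA_q$ of subsets of $U$, and integers $0\le t_i\le|\cA_i|$.\\
\textbf{Goal:} Find at most $k$ elements that serve a family $\cY$ with $|\cY\cap\cA_i|\ge t_i$ for every $i$.
\end{tcolorbox}

A quantity is \emph{bounded} if it is at most a computable function of $k,c,d$ and the other parameters named in the statement at hand. It is \emph{small} if it is at most $g\cdot(\log 2m)^g$ for a bounded $g$. A product of boundedly many small numbers is small, and a small number is at most a bounded multiple of $m$. Hence a small number of FPT computations takes FPT time.

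We use two classical results. If a set system has VC-dimension $D$, its dual has VC-dimension less than $2^{D+1}$~\cite{Ass83}. If the members of a family of VC-dimension $D$ are at pairwise symmetric-difference distance more than $\xi\in(0,1)$ under a probability measure, then there are at most $e(D+1)(2e/\xi)^D$ of them~\cite{Hau95}.

\begin{lemma}\label{lem:buckets}
Let $(U,\cA)$ have growth $(c,d)$, let $\nu:\cA\to\mathbb{Q}_{\ge0}$ and let $\alpha>0$. In polynomial time we can partition $U$ into \emph{buckets} such that $\nu(\cA[x]\triangle\cA[x'])\le\alpha$ whenever $x$ and $x'$ share a bucket. The number of buckets is at most a computable nondecreasing function of $c$, $d$ and $\nu(\cA)/\alpha$.
\end{lemma}
\begin{proof}
Greedily pick a maximal set of elements at pairwise distance more than $\alpha/2$. Put each element into the bucket of a picked element within distance $\alpha/2$. A shattered set of size $s\ge1$ satisfies $2^s\le cs^d$, so the VC-dimension is bounded in terms of $c$ and $d$. The two results above now bound the number of picked elements.
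\end{proof}

\begin{lemma}\label{lem:hall}
Let $S_0\subseteq U$. For $T\subseteq S_0$ put $\cG_T=\{A\in\cA: A\cap S_0\subseteq T\}$ and $t_T=|\cG_T|-\capa(T)$. For every $\cY\subseteq\cA$, the set $S_0$ serves $\cA\setminus\cY$ if and only if $|\cY\cap\cG_T|\ge t_T$ for all $T\subseteq S_0$.
\end{lemma}
\begin{proof}
By Hall's theorem, $S_0$ serves $\cA\setminus\cY$ if and only if $|\cG_T\setminus\cY|\le\capa(T)$ for all $T\subseteq S_0$.
\end{proof}

\section{Technical Overview of the $(2d+4)$-approximation}\label{sec:overview}

We maintain a set $S_0$ of elements known to be in the optimum. By Lemma~\ref{lem:hall}, the rest of the optimum must serve a family that meets $r\le2^{|S_0|}$ counting constraints, which we call quotas. Let $\cZ$ be the family it serves. All our subroutines take fresh elements, so the capacities of their outputs add up. They use few elements in total, so we can branch if one of those elements is optimal.

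Consider first a single quota $(\cG,t)$, and suppose that $|\cZ\cap\cG|=t$. Assume we know a family $\cC$ within distance $\rho$ of $\cZ\cap\cG$. Using $(d+2)k$ elements we can then come within $\rho/8$ of the quota, however large $t$ is compared to $\rho$. This uses two ingredients. An approximation scheme gives $k$ elements that lose a tiny \emph{fraction} of every class. A \emph{reserve} of $(d+1)k$ elements repairs this loss on all but a bounded multiple of $\rho$ of the sets in $\cC$.

Now we ask for another such near-solution, which should serve $\rho/4$ sets that the first one does not. If one exists, the two together meet the quota. If the request fails, then $\cZ\cap\cG$ is close to the family served by the first near-solution, so we have located $\cZ\cap\cG$ at the scale $\rho/2$. After $O(\log m)$ scales the error $\rho/8$ is below one, and a single near-solution meets the quota.

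Using one such pair for each quota would cost a factor $r$. To avoid this, we look for $M=2r+1$ near-solutions that are pairwise far apart. A competing family that is at least as accurate can be close to only one of them. This property survives taking mixtures, so we can nest the searches for the different quotas. The result is a list in which two random members fail any given quota with probability at most $2/M$. Hence some two members meet all quotas.

At each scale the search keeps only boundedly many possible locations for $\cZ$, since finding many of them is itself a success. The nested search therefore makes a small number of calls.

\section{A $(2d+4)$-approximation Algorithm}\label{sec:algo}

\begin{definition}
A \emph{quota} is a pair $(\cG,t)$ with $\cG\subseteq\cA$ and $t$ a positive integer. Given quotas $(\cG_1,t_1),\dots,(\cG_r,t_r)$, whose families may overlap, the \emph{deficiency} of $\cY\subseteq\cA$ at quota $i$ is $\df_i(\cY)=\max(0,\,t_i-|\cY\cap\cG_i|)$. A service pair $(S,\cY)$ \emph{meets} the quotas if $\df_i(\cY)=0$ for all $i$.
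\end{definition}

The following lemma is the core of the algorithm.

\begin{lemma}\label{lem:core}
There is an algorithm that takes $(U,\cA,\capa)$ of growth $(c,d)$, an integer $k\ge1$ and $r\ge1$ quotas, runs in FPT time with parameters $k,c,d,r$, and returns one of the following:
\begin{enumerate}
\item a service pair $(W,\cY)$ with $|W|\le(2d+4)k$ that meets the quotas;
\item a set $F\subseteq U$ of small size that intersects $S^*$ for every service pair $(S^*,\cZ)$ with $|S^*|\le k$ that meets the quotas.
\end{enumerate}
\end{lemma}

We first derive the theorems from it.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}, unweighted case}]
For each $i$, add a new element $z_i$ of capacity $|\cA_i|-t_i$ to all sets of $\cA_i$. A set $S$ of original elements is a solution if and only if $S\cup\{z_1,\dots,z_q\}$ serves $\cA$. We run the following procedure with $S_0=\{z_1,\dots,z_q\}$ and $\kappa=k$.
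\begin{enumerate}
\item Form the quotas $(\cG_T,t_T)$ of Lemma~\ref{lem:hall} for which $t_T>0$. If there are none, return $\emptyset$. Otherwise, if $\kappa=0$, return $\fail$.
\item Apply Lemma~\ref{lem:core} with budget $\kappa$ to the instance restricted to the elements outside $S_0$. If it returns a pair $(W,\cY)$, return $W$.
\item Otherwise it returns $F$. For each $x\in F$, recurse on $(S_0\cup\{x\},\kappa-1)$. If some call returns a set $W$, return $W\cup\{x\}$. If none does, return $\fail$.
\end{enumerate}
The instance in Step~2 contains only original elements, so it has growth $(c,d)$. By Lemma~\ref{lem:hall} and induction, a returned set has size at most $(2d+4)\kappa$ and serves $\cA$ together with $S_0$.

Suppose $S_0\cup S^*$ serves $\cA$, where $S^*\cap S_0=\emptyset$ and $|S^*|\le\kappa$. Let $\cZ$ be the family assigned to $S^*$. By Lemma~\ref{lem:hall}, $(S^*,\cZ)$ meets the quotas, so Step~1 does not fail. If Step~3 is reached, then $F$ contains an element of $S^*$, and the corresponding call succeeds by induction.

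There are always at most $2^{k+q}$ quotas. The recursion has depth at most $k$ and a small branching factor, so it takes FPT time.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cover}}]
We may assume $t_i\le|P_i|$. Let $U=\cF$, and let $\cA_i$ contain the set $\{R\in\cF:v\in R\}$ for each point $v\in P_i$. If no capacities are given, give every element capacity $|\cA|$. The new instance is equivalent to the old one when the groups are disjoint or there are no capacities. Its VC-dimension is at most $2^{d+1}-1$, so Theorem~\ref{thm:main} gives the ratio $2(2^{d+1}-1)+4=2^{d+2}+2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}

The algorithm maintains a global set $F$ of \emph{used} elements, which starts empty and only grows. If the search described below fails, the algorithm returns $F$. It therefore suffices to show that the search succeeds under the following assumption.

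\begin{quote}
$(\star)$ There is a service pair $(S^*,\cZ)$ with $|S^*|\le k$ that meets the quotas, such that $S^*$ is disjoint from the final value of $F$.
\end{quote}

Under $(\star)$ we fix such a pair. For each $i$ we also fix $\cZ_i\subseteq\cZ\cap\cG_i$ with $|\cZ_i|=t_i$. Statements that do not refer to $(\star)$ hold on every input.

\begin{definition}
A \emph{frame} for quota $i$ is a pair $(\cC_i,\rho_i)$ with $\cC_i\subseteq\cG_i$, $|\cC_i|\le t_i$ and $\rho_i\ge4$. A \emph{request} is a pair $(\cB,b)$ with $\cB\subseteq\cA$ and $b>0$. A \emph{query of level $j$} consists of a frame for each quota $i>j$ and a set of requests.
\begin{itemize}
\item A service pair $(W,\cY)$ \emph{answers} the query if $\df_i(\cY)\le\rho_i/8$ for all $i>j$, and $|\cY\cap\cB|\ge b$ for all requests $(\cB,b)$.
\item Under $(\star)$, the query is \emph{valid} if $|\cZ_i\setminus\cC_i|\le\rho_i$ for all $i>j$, and $|\cZ\cap\cB|\ge2b$ for all requests $(\cB,b)$.
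\end{itemize}
\end{definition}

Queries of level $0$ are handled by the next lemma, which we prove in Section~\ref{sec:base}.

\begin{lemma}\label{lem:base}
There is an FPT procedure that takes a query of level $0$ with a bounded number of requests. It returns either $\fail$ or an answer $(W,\cY)$ with $|W|\le(d+2)k$. It adds a small number of elements to $F$, and $W$ consists of newly added elements. Under $(\star)$, it does not fail on a valid query.
\end{lemma}

Put $M=2r+1$.

\begin{definition}
A member $(W,\cY)$ of a list of service pairs is \emph{$i$-bad for $\cX\subseteq\cA$} if
\[
\df_i(\cY)\ge\df_i(\cX)\qquad\text{and}\qquad\df_i(\cX\cup\cY)>0 .
\]
The list is \emph{$i$-spread} if, for every $\cX\subseteq\cA$, at most a $1/M$ fraction of its members are $i$-bad for $\cX$.
\end{definition}

We define a procedure $\mathsf{Search}(j,Q)$ for queries $Q$ of level $j$. It returns $\fail$ or a list of $M^j$ service pairs. For $j=0$ it is the procedure of Lemma~\ref{lem:base}.

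For $j\ge1$ it runs one \emph{phase} for each scale $\rho=\rho_0,\rho_0/2,\dots,4$, where $\rho_0$ is the least power of two that is at least $\max(m,4)$. Each phase starts with a collection $\mathfrak{C}$ of subfamilies of $\cG_j$. In the first phase $\mathfrak{C}=\{\emptyset\}$. A phase proceeds as follows.
\begin{enumerate}
\item Set $\mathfrak{D}=\emptyset$. No list is stored yet in this phase.
\item For each $\cC\in\mathfrak{C}$, repeat the following steps until the call in (a) fails.
\begin{enumerate}
\item Let $Q'$ be $Q$ together with the frame $(\cC,\rho)$ for quota $j$ and the requests $(\cG_j\setminus\cD,\,\rho/4)$ for all $\cD\in\mathfrak{D}$. Call $\mathsf{Search}(j-1,Q')$.
\item Store the returned list. For each of its members $(W,\cY)$, add to $\mathfrak{D}$ a subfamily of $\cY\cap\cG_j$ of size $\min(t_j,|\cY\cap\cG_j|)$.
\item If $\rho=4$, return $M$ copies of this list, concatenated. Otherwise, if $M$ lists have been stored in this phase, return their concatenation.
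\end{enumerate}
\item Set $\mathfrak{C}=\mathfrak{D}$.
\end{enumerate}
If the last phase ends without returning a list, the procedure returns $\fail$.

\begin{claim}\label{cl:sound}
If $\mathsf{Search}(j,Q)$ returns a list, then every member answers $Q$, and the list is $i$-spread for all $i\le j$.
\end{claim}
\begin{proof}
We use induction on $j$, and the case $j=0$ is Lemma~\ref{lem:base}. Let $j\ge1$. Each stored list answers an extension of $Q$ and is $i$-spread for all $i<j$. Both properties pass to concatenations, so it remains to show that the output is $j$-spread.

Let $\rho$ be the scale of the phase that returns. Every member $(W,\cY)$ of the output has $\df_j(\cY)\le\rho/8$. If $\rho=4$, this deficiency is zero and no member is $j$-bad.

Otherwise the output consists of $M$ stored lists of equal length. Fix $\cX$. We show that the members that are $j$-bad for $\cX$ all lie in one of these lists. Suppose instead that $(W,\cY)$ and $(W',\cY')$ are both $j$-bad, and that the second lies in a later list than the first. Replace $\cX,\cY,\cY'$ by their intersections with $\cG_j$.

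Since $|\cY|<t_j$, the whole family $\cY$ was added to $\mathfrak{D}$. The later list answers the resulting request, so $|\cY'\setminus\cY|\ge\rho/4$. On the other hand, $|\cX\cup\cY|<t_j$ and $|\cX\cup\cY'|<t_j$. Hence
\[
|\cX\setminus\cY|<\df_j(\cY)\le\rho/8
\qquad\text{and}\qquad
|\cY'\setminus\cX|<\df_j(\cX)\le\df_j(\cY)\le\rho/8 .
\]
Adding these gives $|\cY'\setminus\cY|<\rho/4$, a contradiction.
\end{proof}

\begin{claim}\label{cl:complete}
Under $(\star)$, $\mathsf{Search}(j,Q)$ does not fail on a valid query $Q$.
\end{claim}
\begin{proof}
Again we use induction on $j$, starting from Lemma~\ref{lem:base}. We show that every phase that is reached starts with some $\cC\in\mathfrak{C}$ satisfying $|\cZ_j\setminus\cC|\le\rho$. This holds in the first phase because $|\cZ_j|\le m$.

Suppose it holds in a phase that does not return. Then a call with the frame $(\cC,\rho)$ failed, and by induction its query was not valid. Since $Q$ and this frame satisfy the conditions for validity, one of the new requests does not. That is, some $\cD\in\mathfrak{D}$ has
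\[
|\cZ_j\setminus\cD|\le|\cZ\cap(\cG_j\setminus\cD)|<\rho/2 .
\]
If $\rho>4$, this proves the statement for the next phase. If $\rho=4$, then $\mathfrak{D}$ is empty for as long as the phase has not returned, so no such $\cD$ exists. Hence some phase returns.
\end{proof}

The algorithm calls $\mathsf{Search}(r,Q)$ on the empty query $Q$, which is valid. If the call fails, then $(\star)$ is false by Claim~\ref{cl:complete}, and $F$ is a correct output.

Otherwise, draw two members $(W,\cY)$ and $(W',\cY')$ of the returned list independently and uniformly. If $\df_i(\cY\cup\cY')>0$, then $(W,\cY)$ is $i$-bad for $\cY'$, or $(W',\cY')$ is $i$-bad for $\cY$. By Claim~\ref{cl:sound} this has probability at most $2/M$. Since $2r/M<1$, some two members have $\df_i(\cY\cup\cY')=0$ for all $i$. We find them by trying all pairs.

If the two members come from the same call at level $0$, they are equal. If not, then $W\cap W'=\emptyset$ by Lemma~\ref{lem:base}. In both cases $W\cup W'$ serves $\cY\cup\cY'$ and has size at most $(2d+4)k$.

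It remains to count the calls. A phase at level $j$ stores at most $M$ lists of length $M^{j-1}$, so $\mathfrak{C}$ and $\mathfrak{D}$ have at most $M^j$ members. The phase makes at most $M$ successful calls and at most $M^j$ failing calls. There are $O(\log2m)$ phases at each of the $r$ levels, so the total number of calls is small. Each query has at most $rM^r$ requests. By Lemma~\ref{lem:base}, the running time is FPT and $|F|$ is small. This proves Lemma~\ref{lem:core}. \qed

\subsection{Proof of Lemma~\ref{lem:base}}\label{sec:base}

We need two subroutines. The first builds the reserve and is proved in Section~\ref{sec:reserve}. Put $\beta=\frac1{4(d+1)}$.

\begin{lemma}\label{lem:reserve}
There are a computable $\Gamma=\Gamma(k,c,d)$ and an FPT procedure that, given $p:\cA\to[0,1]\cap\mathbb{Q}$, returns a set $W_0$ with $|W_0|\le(d+1)k$ and a family $\cH\subseteq\cA$. It adds a small number of elements to $F$, and $W_0$ consists of newly added elements. Moreover:
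\begin{enumerate}
\item[(a)] $W_0$ serves every $\cB\subseteq\cH$ such that $|\cB\cap\cK|\le\beta|\cK|$ for each class $\cK$ of $\cH$ with respect to $W_0$.
\item[(b)] Under $(\star)$, if $p(\cA\setminus\cZ)\le1$ then $p(\cA\setminus\cH)\le\Gamma$.
\end{enumerate}
\end{lemma}

The second is the approximation scheme, proved in Section~\ref{sec:scheme}.

\begin{lemma}\label{lem:scheme}
There is an algorithm that takes $(U,\cA,\capa)$ of growth $(c,d)$, an integer $k\ge1$, a partition of $\cA$ into $a$ parts and a rational $\theta\in(0,1)$. It runs in FPT time with parameters $k,c,d,a,1/\theta$ and outputs a list of service pairs, each with at most $k$ elements. For every service pair $(S^*,\cZ)$ with $|S^*|\le k$, some listed pair $(S,\cY_0)$ satisfies $|\cY_0\cap\cE|\ge(1-\theta)|\cZ\cap\cE|$ for every part $\cE$.
\end{lemma}

Given a query of level $0$, the procedure does the following.
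\begin{enumerate}
\item Apply Lemma~\ref{lem:reserve} with $p(A)=\frac1r\sum_{i:\,A\in\cC_i}1/\rho_i$, and obtain $W_0$ and $\cH$.
\item Partition $\cA$ according to the trace on $W_0$ and to membership in $\cH$, in each $\cG_i$, in each $\cC_i$ and in the family of each request. The number of parts is bounded.
\item Apply Lemma~\ref{lem:scheme} to this partition, on the elements outside $F$, with
\[
\theta=\min\Bigl(\beta,\ \frac1{8(r\Gamma+1)}\Bigr).
\]
\item For each listed pair $(S,\cY_0)$, form $\cY$ by adding to $\cY_0$, for every part $\cE\subseteq\cH$, any $\min(|\cE\setminus\cY_0|,\lfloor\beta|\cE|\rfloor)$ sets of $\cE\setminus\cY_0$. If $(W_0\cup S,\cY)$ answers the query, add $S$ to $F$ and return this pair.
\item If no pair was returned, return $\fail$.
\end{enumerate}

Every class of $\cH$ with respect to $W_0$ is a union of parts. So by Lemma~\ref{lem:reserve}(a), $W_0$ serves the sets added in Step~4. As $S$ is disjoint from $W_0$, the pair $(W_0\cup S,\cY)$ is a service pair with at most $(d+2)k$ elements. The claims about $F$ and the running time follow from the two lemmas.

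Now assume $(\star)$ and let the query be valid. Since $|\cC_i|\le|\cZ_i|$, we have
\[
|\cC_i\setminus\cZ|\le|\cC_i\setminus\cZ_i|\le|\cZ_i\setminus\cC_i|\le\rho_i .
\]
Thus $p(\cA\setminus\cZ)\le1$, and Lemma~\ref{lem:reserve}(b) gives $|\cC_i\setminus\cH|\le r\Gamma\rho_i$ for every $i$.

Consider the pair $(S,\cY_0)$ that Lemma~\ref{lem:scheme} promises for $(S^*,\cZ)$, and the family $\cY$ formed from it. For every part $\cE$, the integer $|\cZ\cap\cE|-|\cY_0\cap\cE|$ is at most $\theta|\cE|$, and hence at most $\lfloor\beta|\cE|\rfloor$. So for parts $\cE\subseteq\cH$ the loss is repaired completely, and $|\cY\cap\cE|\ge|\cZ\cap\cE|$. Summing over parts,
\begin{align*}
|\cY\cap\cC_i|&\ge|\cZ\cap\cC_i|-\theta|\cC_i\setminus\cH|\ge|\cZ_i\cap\cC_i|-\theta r\Gamma\rho_i,\\
|\cY\cap(\cG_i\setminus\cC_i)|&\ge(1-\theta)|\cZ_i\setminus\cC_i|\ge|\cZ_i\setminus\cC_i|-\theta\rho_i .
\end{align*}
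Therefore $\df_i(\cY)\le\theta(r\Gamma+1)\rho_i\le\rho_i/8$. For each request $(\cB,b)$ we have $|\cY\cap\cB|\ge(1-\theta)\cdot2b\ge b$. So this pair answers the query, and the procedure does not fail. \qed

\subsection{Proof of Lemma~\ref{lem:reserve}}\label{sec:reserve}

We start with an approximation that has additive error.

\begin{claim}\label{cl:additive}
Given $y:\cA\to\mathbb{Q}_{\ge0}$ and $\eta>0$, we can find in FPT time a service pair $(S,\cY)$ with $S\subseteq U\setminus F$ and $|S|\le k$. Under $(\star)$ it satisfies $y(\cY)\ge y(\cZ)-\eta\,y(\cA)$.
\end{claim}
\begin{proof}
The case $y(\cA)=0$ is trivial. Otherwise apply Lemma~\ref{lem:buckets} to $U\setminus F$ with $\nu=y$ and $\alpha=\eta\,y(\cA)/k$. From each bucket keep the $k$ elements of largest capacity, or all its elements if there are fewer. For every set of at most $k$ kept elements, compute a served family of maximum weight by weighted matching. Return the best pair.

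We can map $S^*$ injectively to kept elements so that each $x^*$ goes to an element $x$ of its own bucket with $\capa(x)\ge\capa(x^*)$. Let $x$ serve those sets assigned to $x^*$ that contain $x$. This loses weight at most $\alpha$ for each element of $S^*$.
\end{proof}

Put
\[
D=d+1,\qquad N=cD^Dk^d+1,\qquad \eta=\frac1{32N^{D+1}},\qquad T=\frac{\lceil\log_2 2m\rceil}{\eta},\qquad\Gamma=\frac2\eta .
\]
Give each $A\in\cA$ a score $s_A=1/m$. For $\tau=1,\dots,T$, do the following.
\begin{enumerate}
\item Apply Claim~\ref{cl:additive} with $y(A)=p(A)\,s_A/(1+s_A)$, and obtain $(S_\tau,\cY_\tau)$. Add $S_\tau$ to $F$.
\item Multiply $s_A$ by $1-\eta$ if $A\in\cY_\tau$, and by $2-\eta$ otherwise.
\end{enumerate}
The sets $S_\tau$ are pairwise disjoint, and together they have at most $kT$ elements, which is a small number. Let $\cH$ consist of the sets that are missing from at most $8\eta T$ of the families $\cY_\tau$.

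\medskip\noindent{\bf Proof of (b).}
Let $\Phi=\sum_Ap(A)\ln(1+s_A)$, which is initially at most $1$. By concavity of the logarithm, round $\tau$ increases $\Phi$ by at most
\[
y(\cA\setminus\cY_\tau)-\eta\,y(\cA)\le y(\cA\setminus\cZ)\le p(\cA\setminus\cZ)\le1 .
\]
So $\Phi\le T+1\le2T$ at the end. We have $\ln(2-\eta)\ge1/2$, $\ln(1-\eta)\ge-2\eta$ and $\ln m\le\eta T$. Hence the final score of a set $A\notin\cH$ satisfies
\[
\ln s_A\ge4\eta T-2\eta T-\eta T=\eta T .
\]
It follows that $p(\cA\setminus\cH)\cdot\eta T\le2T$, which proves (b).

\medskip\noindent{\bf Proof of (a).}
Call a tuple $(\tau_1,\dots,\tau_D)\in[T]^D$ \emph{good} if every class $\cK$ of $\cH$ with respect to $S_{\tau_1}\cup\dots\cup S_{\tau_D}$ has an index $j$ with $|\cK\cap\cY_{\tau_j}|\ge\beta|\cK|$.

\begin{claim}\label{cl:good}
A good tuple exists.
\end{claim}
\begin{proof}
Suppose not. For every tuple, fix a class that shows it is not good. Draw $\tau_1,\dots,\tau_N$ from $[T]$ independently and uniformly. For a $D$-element set $I\subseteq[N]$, let $\cK_I$ be the class fixed for the tuple $(\tau_j)_{j\in I}$, taken in increasing order of $j$.

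For $j\notin I$, the index $\tau_j$ is independent of $\cK_I$. Since $\cK_I\subseteq\cH$, the expectation of $|\cK_I\setminus\cY_{\tau_j}|/|\cK_I|$ is at most $8\eta$. There are at most $N^{D+1}$ pairs $(I,j)$, and $8\eta N^{D+1}=1/4$. So we may fix an outcome in which, for every $I$,
\begin{equation}\label{eq:fresh}
\sum_{j\notin I}|\cK_I\setminus\cY_{\tau_j}|\le|\cK_I|/4 .
\end{equation}
By the choice of $\cK_I$ we also have
\begin{equation}\label{eq:own}
\sum_{j\in I}|\cK_I\cap\cY_{\tau_j}|<D\beta|\cK_I|=|\cK_I|/4 .
\end{equation}

Call the classes of $\cH$ with respect to $S_{\tau_1}\cup\dots\cup S_{\tau_N}$ \emph{cells}. There are at most $c(Nk)^d$ cells, and each $\cK_I$ is a union of cells. Define the \emph{signature} of a cell $\cK'$ as the set of all $j\in[N]$ with $|\cK'\cap\cY_{\tau_j}|<|\cK'|/2$.

Consider the cells inside $\cK_I$. By~\eqref{eq:fresh}, those whose signature contains an index outside $I$ have total size at most $|\cK_I|/2$. By~\eqref{eq:own}, those whose signature omits an index of $I$ have total size less than $|\cK_I|/2$. Hence some cell has signature exactly $I$. As this holds for every $I$, the number of cells is at least
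\[
\binom ND\ge(N/D)^D>c(Nk)^d ,
\]
a contradiction.
\end{proof}

The number $T^D$ of tuples is small, so we can find a good one by trying all of them. Let $W_0=S_{\tau_1}\cup\dots\cup S_{\tau_D}$, and let $\cB$ be as in (a).

For each class $\cK$, choose $j$ with $|\cK\cap\cY_{\tau_j}|\ge\beta|\cK|$, and choose an injection from $\cB\cap\cK$ into $\cK\cap\cY_{\tau_j}$. Assign each set of $\cB\cap\cK$ to the element of $S_{\tau_j}$ that serves its image. The set contains this element, because all members of $\cK$ have the same trace on $W_0$. Each element of $W_0$ lies in only one of the sets $S_\tau$, and it receives no more sets than it did in $(S_\tau,\cY_\tau)$. So $W_0$ serves $\cB$. \qed

\section{An Approximation Scheme for Capacitated Coverage}\label{sec:scheme}

In this section we prove Lemma~\ref{lem:scheme}. Theorem~\ref{thm:epas} is its case $a=1$. Claim~\ref{cl:additive} does not suffice here, because $\cZ$ may be a tiny fraction of a part. As in~\cite{LSSSX25}, we estimate counts and choose substitutes that serve disjoint families.

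\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
Put $\alpha=\theta/(4k)$. For each part $\cE$ we guess whether $\cZ\cap\cE$ is empty, and if so we discard the part. For each other part we guess an integer $\gamma_\cE$ of the form $\lceil(1+\alpha)^h\rceil$ such that
\[
\gamma_\cE\le|\cZ\cap\cE|\le(1+\alpha)\gamma_\cE .
\]
The number of guesses is small, and we run what follows for each of them. Let $\nu(A)=1/\gamma_\cE$ for $A\in\cE$. For the correct guess, $\nu(\cZ)\le2a$.

\medskip\noindent{\bf Construction.}
Let $L=\lceil2a/\alpha\rceil$ and $\cB_0=\emptyset$. For each stage $s=0,\dots,Lk-1$, do the following.
\begin{enumerate}
\item For every element $x$ and part $\cE$, pick $\cO_s(x,\cE)\subseteq\cE[x]\setminus\cB_s$ of size $\min(2\gamma_\cE,|\cE[x]\setminus\cB_s|)$.
\item Apply Lemma~\ref{lem:buckets} with radius $\alpha$ to the restriction of $\nu$ to $\cB_s$. The \emph{type} of $x$ consists of its bucket and the numbers $\lfloor\nu(\cO_s(x,\cE))/\alpha\rfloor$ for all parts $\cE$.
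\item From each type keep the $k$ elements of largest capacity, or all its elements if there are fewer.
\item Let $\cB_{s+1}$ be the union of $\cB_s$ and the families $\cO_s(x,\cE)$ of all elements $x$ kept at this stage.
\end{enumerate}
Since $\nu(\cO_s(x,\cE))\le2$, a bound on $\nu(\cB_s)$ gives a bound on the number of types, and hence on $\nu(\cB_{s+1})$. By induction, the total number of kept elements is bounded.

For every set $S$ of at most $k$ kept elements, we test whether $S$ serves a family with at least $\lceil(1-3k\alpha)\gamma_\cE\rceil$ sets in each part $\cE$. This is a maximum flow problem. If the test succeeds, we list the pair. For the correct guess, a listed pair serves at least
\[
\frac{1-3k\alpha}{1+\alpha}\,|\cZ\cap\cE|\ge(1-\theta)|\cZ\cap\cE|
\]
sets in each part. It remains to show that some test succeeds for this guess.

\medskip\noindent{\bf Choosing substitutes.}
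Write $S^*=\{x_1^*,\dots,x_{k'}^*\}$, and let $\cZ^i\subseteq\cZ$ be the family assigned to $x_i^*$. As $\nu(\cZ)\le2a$, there is an $\ell\in\{0,k,\dots,(L-1)k\}$ with
\begin{equation}\label{eq:window}
\nu\bigl(\cZ\cap(\cB_{\ell+k}\setminus\cB_\ell)\bigr)\le\alpha .
\end{equation}
For $i=1,\dots,k'$, we choose $x_i$ among the elements kept at stage $s=\ell+i-1$. If $x_i^*$ is kept at this stage, let $x_i=x_i^*$. Otherwise $k$ elements of its type are kept, each of capacity at least $\capa(x_i^*)$. Let $x_i$ be one of them that is not among $x_1,\dots,x_{i-1},x_{i+1}^*,\dots,x_{k'}^*$. The elements $x_i$ are then distinct.

We let $x_i$ serve the following sets, where still $s=\ell+i-1$:
\begin{itemize}
\item the sets of $\cZ^i\cap\cB_\ell$ that contain $x_i$;
\item for each part $\cE$, any $\min\bigl(|\cO_s(x_i,\cE)|,\,|(\cZ^i\cap\cE)\setminus\cB_s|\bigr)$ sets of $\cO_s(x_i,\cE)$.
\end{itemize}
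These are at most $|\cZ^i|\le\capa(x_i)$ sets. No set is served twice: those of the first kind lie in the disjoint families $\cZ^i\cap\cB_\ell$, and those of the second kind lie in the disjoint layers $\cB_{s+1}\setminus\cB_s$.

\medskip\noindent{\bf Bounding the loss.}
Fix a part $\cE$. We compare the $\nu$-measure that $x_i$ serves in $\cE$ with $\nu(\cZ^i\cap\cE)$.
\begin{itemize}
\item On $\cB_\ell$ we lose at most $\alpha$, because $\cB_\ell\subseteq\cB_s$ and $x_i$ shares a bucket with $x_i^*$ at stage $s$.
\item On $\cB_s\setminus\cB_\ell$ we lose at most $\alpha$, by~\eqref{eq:window}.
\item Outside $\cB_s$ we lose at most $\alpha$. Indeed, $|(\cZ^i\cap\cE)\setminus\cB_s|\le|\cO_s(x_i^*,\cE)|$, and equality of types gives $\nu(\cO_s(x_i^*,\cE))\le\nu(\cO_s(x_i,\cE))+\alpha$.
\end{itemize}
So $\{x_1,\dots,x_{k'}\}$ serves at least $|\cZ\cap\cE|-3k\alpha\gamma_\cE\ge(1-3k\alpha)\gamma_\cE$ sets in every part $\cE$, and its test succeeds.
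\end{proof}

\section{The Weighted Case}\label{sec:weights}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}, weighted case}]
Let $S^\circ$ be a solution of minimum weight among those of size at most $k$. Guess the largest weight $\omega$ of an element of $S^\circ$, and delete all heavier elements. If $S^\circ$ is empty or $\omega=0$, the unweighted algorithm suffices.

Otherwise put $\epsilon'=\epsilon/(2d+4)$, and give an element $x$ of weight $w(x)$ the \emph{price} $\lceil kw(x)/(\epsilon'\omega)\rceil$. There are boundedly many prices. Guess the total price $B$ of $S^\circ$, and note that $B\epsilon'\omega/k\le(1+\epsilon')w(S^\circ)$.

In Claim~\ref{cl:additive} and Lemma~\ref{lem:scheme}, refine the buckets by price and enumerate only sets of total price at most $B$. Each substitute now has the same price as the element it replaces. So both statements remain true for sets $S^*$ of price at most $B$, and so does Lemma~\ref{lem:core}. The set $W$ returned by that lemma is a union of at most $2d+4$ outputs of these two subroutines, so its price is at most $(2d+4)B$.

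When branching on $x\in F$, subtract the price of $x$ from $B$, and skip the branch if $B$ becomes negative. By the same induction as before, the correct guesses give a solution of size at most $(2d+4)k$ and price at most $(2d+4)B$. Its weight is at most $(2d+4+\epsilon)w(S^\circ)$. We return the lightest solution found over all guesses.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that bounded VC-dimension suffices for a constant factor FPT approximation of covering problems with exact targets and hard capacities. For \textsc{Partial Set Cover} in VC-dimension $d$, the ratio matches the lower bound of~\cite{KSSU26} up to the constant in the exponent.

Three questions remain. First, we do not claim that $2d+4$ is optimal. The factor $2$ arises because the two members of the final list have separate reserves, and it may be possible to share them. Second, our function $f$ is non-elementary, owing to the stages in Section~\ref{sec:scheme}. Can the dependence on $k$ be made $2^{k^{O(1)}}$ for fixed $d$? Third, the nested search takes time $(\log m)^{g}$ for a bounded $g$, so it is not FPT when the multiplicities of the sets are given in binary. We do not know whether a constant ratio is possible for that encoding.

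\end{document}
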